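\documentclass[12pt]{iopart}
\usepackage{amsbsy,amsthm}

\begin{document}

\newtheorem{theo}{Theorem} \newtheorem{lemma}{Lemma}
\newcommand{\cf}{\mathrm{cf}} \newcommand{\mf}{\mathrm{mf}}

\title{Coherent feedback beats all adaptive measurement-based protocols by a factor that grows without bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, given a bounded interaction with an $N$-state system, the largest factor by which coherent feedback outpaces measurement-based feedback in preparing a pure state to a given fidelity is exactly $\sqrt{N-1}$. The factor known previously was less than two, and was obtained against a single measurement and correction. Ours holds against any number of adaptively chosen measurements that do not themselves cool the system. We also find the fastest such protocol at unit fidelity for every $N$, and at every fidelity for large $N$, and prove that no task gives a speed-up of order greater than $\sqrt{N}$.
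\end{abstract}

\maketitle

\section{Introduction}

A feedback controller can either measure a quantum system and act on the results, or interact with it coherently throughout~\cite{Wiseman10}. For linear systems the coherent option can give better noise suppression~\cite{Nurdin09,Hamerly13,Jacobs15}, and can reach goals that measurements cannot~\cite{Yamamoto14}. The outcome of the comparison depends on the resources allowed. Numerical results for a field-coupled qubit show a tie when the classical feedback forces are unlimited~\cite{Balouchi17}, and in a collision model with fixed couplings either method can win~\cite{Harwood22}. The closest work to ours is that of Jacobs, Wang and Wiseman (JWW)~\cite{JWW}, who bounded only the norm of the interaction and asked how quickly an $N$-state system can be made pure. They reported a coherent speed-up between $3/2$ and $2$. Their analysis covers perfect preparation by one measurement followed by one correction. It leaves open whether repeated measurements can close the gap, and how large the gap can be.

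Here we answer both questions under the same constraint, and against a larger class of measurement-based protocols. Our main result is that the speed-up, maximized over the required fidelity, is exactly $\sqrt{N-1}$ (theorem~\ref{main}). We then show that repeated measurements are of no help at unit fidelity (theorem~\ref{unit}), and solve the adaptive problem at every fidelity for large $N$, where they do help (theorem~\ref{large}). Finally we show that the order $\sqrt{N}$ cannot be exceeded for any task (theorem~\ref{all}). We also correct the coherent preparation time given by JWW, which is too short.

\section{Coherent feedback and adaptive measurement-based feedback}

In a coherent protocol the system interacts with an auxiliary of any dimension, initially uncorrelated with it. The auxiliary may have any Hamiltonian of its own. We write $H$ for the rest of the Hamiltonian, which may depend on time and includes any term that acts on the system alone.

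A measurement-based protocol is built from \textit{steps}. In each step the system interacts in this way with a fresh probe, which is then read out instantaneously. Purifying the probe and refining the read-out can only help the controller, so we describe a step by operators $A_m$, one for each result, with $\sum_m A_m^\dagger A_m=I$. (For continuous results the sums become integrals.) Some restriction on the steps is essential, since otherwise a single step could contain an entire coherent protocol. In the \textit{strict sense} of JWW, every step is either a unitary or a \textit{bare} measurement, meaning one with $A_m\geq 0$. We require only that every step be unital:
\begin{equation}
  \sum_m A_m A_m^\dagger = I . \label{unital}
\end{equation}
This says that a step leaves the maximally mixed state unchanged when its result is ignored, so that any cooling must come from using the results. A restriction to Hermitian couplings is made for the same reason in~\cite{Balouchi17}.

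By a measurement-based feedback (MF) protocol we will mean a sequence of unital steps, in which the choice and duration of each step may depend on all earlier results. The number of steps is finite, but may be as large as we please. The duration of the protocol is the greatest total time along any record $r$, and $K_r$ denotes the product of the operators along that record. Our impossibility results apply to this whole class, while every MF protocol that we construct is of the strict kind.

\section{The time needed to prepare a pure state}

\textit{\textbf{The task:}} to bring the system to a target state $|0\rangle$ with fidelity at least $F$, whatever its initial state. For a given protocol let
\begin{equation}
  E=\sum_r K_r^\dagger|0\rangle\langle 0|K_r, \qquad Q=I-|0\rangle\langle 0|, \qquad n=\sqrt{N-1}.
\end{equation}
An initial state $\rho$ ends with fidelity $\Tr[E\rho]$. The guaranteed fidelity is thus the least eigenvalue of $E$, which is at most $\Tr[QE]/n^2$. We write $F_\cf(T)$ and $F_\mf(T)$ for its supremum over coherent and MF protocols of duration at most $T$, and $T_\cf(F)$ and $T_\mf(F)$ for the least times at which these reach $F$. The speed-up is
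\begin{equation}
  s(N,F)=T_\mf(F)/T_\cf(F), \qquad 0<F\leq 1 .
\end{equation}
The task of JWW is the case $F=1$.

\vspace{1ex}\noindent\textit{\textbf{The constraint:}} as in~\cite{JWW}, the eigenvalues of $H$ lie in an interval of width $2\hbar\mu$. We measure time in units of $1/\mu$, and define
\begin{equation}
  \alpha=\cos^{-1}(1/\sqrt{N}), \qquad c(t)=\sin^2[\min(t,\pi/2)].
\end{equation}
The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

\vspace{1ex}
We need the quantum speed limit~\cite{Anandan90} in operator form. For a single step the following lemma is contained in the work of Fung, Chau, Li and Sze on time--energy costs~\cite{Fung14,Fung15}. We include a proof that also covers adaptive protocols.

\begin{lemma}\label{speed}
i) For a step or an MF protocol of duration at most $T\leq\pi$, there are amplitudes $\phi_r\geq0$ with $\sum_r\phi_r^2=1$, and phases for the $K_r$, such that $M=\sum_r\phi_rK_r$ satisfies
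\begin{equation}
  (M+M^\dagger)/2\geq\cos T . \label{M}
\end{equation}
The amplitude of a record is the product of those of its steps.

ii) Conversely, if $M=\sum_m\phi_mA_m$ is Hermitian and $M\geq\cos t$ with $t\leq\pi/2$, then the measurement $\{A_m\}$ can be made in time $t$.
\end{lemma}

\begin{proof}
i) For a single step, move to the interaction picture of the probe and shift $H$ by a multiple of the identity, so that $\|H\|\leq1$. A joint state then moves over the unit sphere with speed at most one, and so turns through an angle $\cos^{-1}\mathrm{Re}\langle\Psi|\Psi'\rangle\leq T$. This is Eq.(\ref{M}), with $\phi_m$ the amplitudes of the initial probe state in the read-out basis.

For a protocol we use induction on the number of steps. Let the first step take time $t$, and write $K_{mr}=K_{r|m}A_m$ and $\phi_{mr}=\phi_{r|m}\phi_m$. For a unit vector $\psi$, consider the three unit vectors whose components, labelled by $(m,r)$, are
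\[
  \phi_{r|m}\phi_m\psi, \qquad \phi_{r|m}A_m\psi, \qquad K_{r|m}A_m\psi .
\]
The angle between the first two is at most $t$, and between the last two at most $T-t$. The triangle inequality gives Eq.(\ref{M}).

ii) Put $A=\sum_mA_m\otimes|m\rangle$ and $J=I\otimes\sum_m\phi_m|m\rangle$, and let $v_k$ be an orthonormal eigenbasis of $M$ with eigenvalues $\cos\theta_k$, $0\leq\theta_k\leq t$. We have $J^\dagger(A-JM)=0$ and $(A-JM)^\dagger(A-JM)=I-M^2$. Hence $Av_k=\cos\theta_k\,Jv_k+\sin\theta_k\,w_k$, where the $w_k$ with $\theta_k>0$ are orthonormal and orthogonal to the range of $J$. These rotations lie in mutually orthogonal planes, so a Hamiltonian of norm at most one performs them all in time $t$.
\end{proof}

If $p$ is the population of the target, then $\sin^{-1}\sqrt{p}$ is the complement of an angle to a fixed subspace. By the lemma it grows by at most $T$ in time $T$. The same holds for the average population of an ensemble whose members are given different protocols, as the last two vectors in the proof show. In particular every protocol obeys
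\begin{equation}
  QEQ\leq c(T)\,Q . \label{QEQ}
\end{equation}

For a step of duration $t$ define $D_m=A_m-\phi_mI$ and $X_m=A_m-\phi_mM$. Expanding the products, and using Eq.(\ref{M}), gives
\begin{eqnarray}
  \sum_mD_m^\dagger D_m=2I-M-M^\dagger\leq t^2, \label{col}\\
  \sum_m\phi_mX_m=0, \qquad \sum_mX_m^\dagger X_m=I-M^\dagger M\leq c(t). \label{X}
\end{eqnarray}
Eq.(\ref{col}) holds equally for a whole protocol. A unital step obeys one further inequality,
\begin{equation}
  \sum_mD_mD_m^\dagger=2I-M-M^\dagger\leq t^2 , \label{row}
\end{equation}
and it is this that separates the two kinds of feedback.

\subsection{The best coherent protocol}

Take an $N$-state auxiliary in the state $|0\rangle$, and let $H$ be the swap operator. After a time $T\leq\pi/2$ this gives $E=|0\rangle\langle0|+\sin^2T\,Q$, which saturates Eq.(\ref{QEQ}). The ordinary speed limit therefore settles the coherent problem:
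\begin{equation}
  F_\cf(T)=c(T), \qquad T_\cf(F)=\sin^{-1}\sqrt{F}. \label{cf}
\end{equation}
JWW give the shorter time $\cos^{-1}(1/N)$ for $F=1$. They obtain it from the overlaps for one basis of initial states, but the same Hamiltonian must also act on superpositions of these states. A superposition orthogonal to the target has to turn through $\pi/2$, so that the shorter time cannot be attained. A final local unitary does not help, as it merely relabels the target.

\subsection{The largest speed-up}

\begin{theo}\label{main}
For every $N\geq2$ and every $T$,
\begin{equation}
  F_\mf(T)\leq\left(\frac{T}{n}+\frac{T^2}{2}\right)^2 . \label{short}
\end{equation}
For every $F$ the speed-up satisfies
\begin{equation}
  \frac{\sqrt{F}}{\sin^{-1}\sqrt{F}}\;\frac{2n}{1+\sqrt{1+2n^2\sqrt{F}}}\;\leq\; s(N,F)\;\leq\; n . \label{sandwich}
\end{equation}
Consequently $\sup_F s(N,F)=\lim_{F\to0}s(N,F)=\sqrt{N-1}$.
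\end{theo}

The difficulty is that adaptivity destroys unitality, so that Eq.(\ref{row}) fails for a whole protocol. The next lemma shows that it fails only slowly, however many steps are used.

\begin{lemma}\label{rowlemma}
For any MF protocol of duration at most $T\leq\pi$, any unit vector $|v\rangle$, and any operator $Y$,
\begin{equation}
  \Bigl(\sum_r\bigl\|\langle v|(K_r-\phi_rI)Y\bigr\|^2\Bigr)^{1/2}\leq T\|Y\|+\frac{T^2}{2}\|Y\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of steps, the claim being trivial when there are none. Let the first step take time $t$, put $\tau=T-t$, and write
\[
  K_{mr}-\phi_{mr}I=\phi_{r|m}D_m+(K_{r|m}-\phi_{r|m}I)A_m .
\]
By Eq.(\ref{row}) the first term contributes at most $t\|Y\|$. By the induction hypothesis, applied with $A_mY$ in place of $Y$, and the triangle inequality, the second contributes at most
\[
  \tau\Bigl(\sum_m\|A_mY\|^2\Bigr)^{1/2}+\frac{\tau^2}{2}\Bigl(\sum_m\|A_mY\|_2^2\Bigr)^{1/2}.
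\]
The last sum equals $\|Y\|_2^2$. Also $\|A_mY\|\leq\phi_m\|Y\|+\|D_mY\|_2$, so by Eq.(\ref{col}) the first square root is at most $\|Y\|+t\|Y\|_2$. The total is at most $T\|Y\|+(t\tau+\tau^2/2)\|Y\|_2$, and $t\tau+\tau^2/2\leq T^2/2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Take $|v\rangle=|0\rangle$ and $Y=Q$ in lemma~\ref{rowlemma}. Since $\langle0|Q=0$ and $\|Q\|_2=n$, we obtain $\Tr[QE]\leq(T+nT^2/2)^2$. This proves Eq.(\ref{short}), which is trivial for $T>\pi$. Solving it for $T$, and dividing by Eq.(\ref{cf}), gives the left side of Eq.(\ref{sandwich}).

For the right side we use a weakened form of the measurement of JWW. Choose a basis $|\chi_k\rangle$ with $\langle\chi_k|0\rangle=1/\sqrt{N}$. For $T\leq2\alpha$ put $x=\alpha-T/2$ and
\begin{equation}
  P_k=\cos x\,|\chi_k\rangle\langle\chi_k|+\frac{\sin x}{n}\bigl(I-|\chi_k\rangle\langle\chi_k|\bigr). \label{weak}
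\end{equation}
These operators form a bare measurement. With $\phi_k=1/\sqrt{N}$ we have $M=\cos(\alpha-x)I$, so the measurement can be made in time $T/2$. On result $k$ we apply the rotation $U_k$ that turns $|\chi_k\rangle$ towards $|0\rangle$ through the angle $T/2$. The state $U_k^\dagger|0\rangle$ lies in the plane of these two vectors, at an angle $x$ from $|\chi_k\rangle$, and so
\[
  P_kU_k^\dagger|0\rangle=u|\chi_k\rangle+\frac{1-u}{\sqrt{N}}|0\rangle, \qquad u(T)=1-\frac{\sin^2x}{\sin^2\alpha}.
\]
Summing over $k$, with $\sum_k|\chi_k\rangle=\sqrt{N}|0\rangle$, gives $E=|0\rangle\langle0|+u^2Q$. The protocol thus has fidelity $u^2$, and $u$ rises from $0$ to $1$ as $T$ goes from $0$ to $2\alpha$. Differentiating,
\[
  (du/dT)^2=(1-u)(u+1/n^2)\geq(1-u^2)/n^2 .
\]
Hence $T\leq n\sin^{-1}u$, which means that $T_\mf(F)\leq nT_\cf(F)$.
\end{proof}

As an example, for $N=101$ and $F=10^{-4}$ the speed-up exceeds $7.3$. For a qubit the protocol above has $u=\sin T$, and the two kinds of feedback tie at every fidelity.

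\subsection{The best measurement-based protocol at unit fidelity}

The time $2\alpha$ is the one found by JWW for a single measurement and correction. We now show that no MF protocol improves on it, even if it need only approach unit fidelity, and may use ever more steps to do so.

\begin{theo}\label{unit}
$F_\mf(T)=1$ if and only if $T\geq2\cos^{-1}(1/\sqrt{N})$.
\end{theo}

\begin{proof}
The protocol of Eq.(\ref{weak}) gives the ``if'' part. For the converse put $W=I-E$ and $\tau_k=2\cos^{-1}(1/\sqrt{k})$. Let $e_k(T)$ be the infimum of $\Tr[\Pi W]$ over all projectors $\Pi$ of rank $k$ and all MF protocols of duration at most $T$. We show, by induction on $k\geq2$, that $e_k(T)>0$ whenever $T<\tau_k$. The case $k=N$ is the theorem.

Write $\beta_j=\cos^{-1}\sqrt{j/k}$, so that $\tau_k=2\beta_1$. We first note that
\begin{equation}
  \tau_k\leq\beta_j+\tau_j, \qquad 2\leq j\leq k. \label{tri}
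\end{equation}
Indeed, as a function of real $k\geq j$, the difference $\beta_j+\tau_j-\tau_k$ starts at zero and tends to $\tau_j-\pi/2\geq0$. Its derivative has the sign of $j(k-1)-4(k-j)$, which is linear in $k$ and positive at $k=j$. The difference therefore has no interior minimum.

Now let the first step take time $t$, and let $W_m$ belong to the protocol that follows result $m$. Denote the $k$ largest eigenvalues of $\sigma_m=A_m\Pi A_m^\dagger$ by $\lambda_{m1}\geq\cdots\geq\lambda_{mk}$, and put $\Lambda_j=\sum_m\lambda_{mj}$, so that $\sum_j\Lambda_j=k$. Since $\sigma_m$ is at least $\lambda_{mj}$ times a projector of rank $j$,
\begin{equation}
  \Tr[\Pi W]=\sum_m\Tr[\sigma_mW_m]\geq\Lambda_j\,e_j(T-t). \label{rec}
\end{equation}
For $1\leq j<k$ write $\sum_{i>j}\Lambda_i=k\sin^2\theta$ with $0\leq\theta\leq\pi/2$. Eq.(\ref{M}) and two uses of the Cauchy--Schwarz inequality give
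\[
  k\cos t\leq\sum_{m,i}\phi_m\sqrt{\lambda_{mi}}\leq\sum_i\sqrt{\Lambda_i}\leq k\cos(\beta_j-\theta).
\]
Thus $\theta\geq\beta_j-t$. Since $\Lambda_{j+1}$ is the largest of the $k-j$ terms in the tail,
\begin{equation}
  \Lambda_{j+1}\geq\frac{\sin^2(\beta_j-t)}{\sin^2\beta_j} \qquad \mbox{for } t\leq\beta_j. \label{tail}
\end{equation}
Fix $\epsilon>0$ with $\epsilon<\beta_{k-1}$ and $T+2\epsilon<\tau_k$. There are three cases.

(a) $t>\beta_1-\epsilon$. By unitality the state $\sum_m\sigma_m/k$ has target population at most $1/k=\sin^2(\pi/2-\beta_1)$. The remaining time is less than $\beta_1-\epsilon$, so by the speed limit the final population is at most $\cos^2\epsilon$. Hence $\Tr[\Pi W]\geq k\sin^2\epsilon$.

(b) $\beta_j-\epsilon<t\leq\beta_{j-1}-\epsilon$ for some $2\leq j<k$. Eq.(\ref{tail}) gives $\Lambda_j\geq\sin^2\epsilon$, so that $\Tr[\Pi W]\geq e_j(T-\beta_j+\epsilon)\sin^2\epsilon$. This is positive by Eq.(\ref{tri}) and the induction on $k$.

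(c) $t\leq\beta_{k-1}-\epsilon$. Here Eq.(\ref{tail}) gives $\Lambda_k\geq e^{-Ct}$, with $C=2\cot\epsilon$.

Let $b>0$ be the least of $k-1$ and the finitely many bounds in (a) and (b). We claim that every protocol of duration at most $T'\leq T$ has $\Tr[\Pi W]\geq be^{-CT'}$. This is true if there are no steps, since $\Tr[\Pi Q]\geq k-1$, and it is true in cases (a) and (b). In case (c) it follows by induction on the number of steps, as in Eq.(\ref{rec}), because $\Lambda_k\,be^{-C(T'-t)}\geq be^{-CT'}$. Therefore $e_k(T)\geq be^{-CT}>0$.
\end{proof}

\subsection{The best measurement-based protocol for a large system}

Below unit fidelity it pays to measure more than once. Consider the bare measurement with operators $\cos t\,I$ and $\sin t\,|\chi_k\rangle\langle\chi_k|$, $k=1,\ldots,N$, where $t\leq\pi/2$. By lemma~\ref{speed}, with all the amplitude on the first result, it can be made in time $t$. With probability $c(t)$ it ``clicks'' and leaves the system in a known state $|\chi_k\rangle$, and otherwise it does nothing. We make such measurements, of durations $t_1,t_2,\ldots$, until one clicks, and use the remaining time $\tau$ to rotate towards the target. The rotation gives a fidelity of at least $c(\tau)$. These protocols therefore approach or exceed
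\begin{equation}
  f(T)=\sup\;\sum_j c(t_j)\,c(T-t_1-\cdots-t_j)\prod_{i<j}[1-c(t_i)], \label{f}
\end{equation}
where the supremum is over finite sequences $t_j\geq0$ with sum at most $T$. (If $t_j>\pi/2$ we measure for $\pi/2$ and then wait.) The function $f$ does not depend on $N$. It obeys $f\leq c$ and, as we see by putting $t$ at the head of a sequence,
\begin{equation}
  f(t+\tau)\geq f(\tau)+c(t)[c(\tau)-f(\tau)]. \label{dp}
\end{equation}
For large $N$ nothing does better than waiting for a click.

\begin{theo}\label{large}
For every $N\geq2$ and $T\leq\pi$,
\begin{equation}
  f(T)\leq F_\mf(T)\leq f(T)+\frac{2(e^T-1)}{\sqrt{3(N-1)}} .
\end{equation}
\end{theo}

\begin{proof}
Only the upper bound remains. Let $G$ be the positive part of $QEQ-f(T)Q$, and let $\gamma(T)=2(e^T-1)/\sqrt{3}$. We show by induction on the number of steps that $\|G\|_2\leq\gamma(T)$. This suffices, since then $\Tr[QE]\leq n^2f(T)+n\gamma(T)$. With no steps $G=0$. We will use the fact that a block row times a block column obeys
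\begin{equation}
  \Bigl\|\sum_mB_mC_m\Bigr\|_2^2\leq\sum_m\|B_m\|_2^2\;\Bigl\|\sum_mC_m^\dagger C_m\Bigr\| . \label{rc}
\end{equation}

Let the first step take time $t$ and put $\tau=T-t$. Then $E=\sum_mA_m^\dagger E_mA_m$, where $E_m$ and $G_m$ belong to the protocol that follows result $m$. By Eq.(\ref{QEQ}), $0\leq G_m\leq c(\tau)-f(\tau)$. With $p_m=\langle0|E_m|0\rangle$ we can write
\[
  E_m=QE_mQ+|0\rangle\langle y_m|+|y_m\rangle\langle0|, \qquad |y_m\rangle=QE_m|0\rangle+\frac{p_m}{2}|0\rangle .
\]
Since $E_m^2\leq E_m$, we have $\|y_m\|^2\leq p_m-3p_m^2/4\leq1/3$. Using $QE_mQ\leq f(\tau)I+G_m$ gives
\begin{equation}
  QEQ\leq f(\tau)Q+Q\Bigl(\sum_mA_m^\dagger G_mA_m\Bigr)Q+R+R^\dagger , \label{split}
\end{equation}
where $R=\sum_mQA_m^\dagger|0\rangle\langle y_m|A_mQ$. Now $QA_m^\dagger|0\rangle=QD_m^\dagger|0\rangle$, so Eqs.(\ref{row}) and (\ref{rc}) give $\|R\|_2\leq t/\sqrt{3}$.

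For the middle term of Eq.(\ref{split}) we substitute $A_m=\phi_mM+X_m$. Put $\bar{G}=\sum_m\phi_m^2G_m$ and $Z=\sum_m\phi_m(G_m-\bar{G})X_m$. Then Eq.(\ref{X}) gives
\[
  \sum_mA_m^\dagger G_mA_m\leq L+c(t)[c(\tau)-f(\tau)]I, \qquad L=M^\dagger\bar{G}M+M^\dagger Z+Z^\dagger M .
\]
Let $\nu^2=\sum_m\phi_m^2\|G_m-\bar{G}\|_2^2$. Eq.(\ref{rc}) and $c(t)\leq t^2$ give $\|Z\|_2\leq t\nu$, and the induction hypothesis gives $\|\bar{G}\|_2^2+\nu^2=\sum_m\phi_m^2\|G_m\|_2^2\leq\gamma(\tau)^2$. As $\|M\|\leq1$,
\[
  \|L\|_2\leq\|\bar{G}\|_2+2t\nu\leq\sqrt{1+4t^2}\,\gamma(\tau)\leq e^t\gamma(\tau).
\]
By Eq.(\ref{dp}), Eq.(\ref{split}) now becomes $QEQ-f(T)Q\leq QLQ+R+R^\dagger$. Ordered eigenvalues are monotone in the operator order, and so
\[
  \|G\|_2\leq e^t\gamma(\tau)+2t/\sqrt{3}=\gamma(T)-2(e^t-1-t)/\sqrt{3}\leq\gamma(T). \qedhere
\]
\end{proof}

To turn this into a speed-up we need some properties of $f$.

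\begin{lemma}\label{fprop}
On $[0,\pi]$ the function $f$ is continuous, increases strictly from $0$ to $1$, and satisfies $f(T)\leq\sin^2(T/2)$. For small $T$,
\begin{equation}
  f(T)=\kappa T^4[1+O(T^2)], \qquad \kappa=\max_{0\leq v<1}\frac{v^2(1-v)^2}{1-v^4}\approx0.0674 .
\end{equation}
\end{lemma}

\begin{proof}
Put $h(T)=\sin^2(T/2)$. By induction on the length of the sequence in Eq.(\ref{f}), $f\leq h$ follows from
\begin{equation}
  h(t+\tau)\geq c(t)c(\tau)+[1-c(t)]h(\tau), \qquad t+\tau\leq\pi . \label{super}
\end{equation}
For $t\geq\pi/2$ this holds because $\tau\leq(t+\tau)/2\leq\pi/2$. For $\tau\geq\pi/2$ it holds because
\[
  \cos\frac{t+\tau}{2}\leq\cos\frac{\tau}{2}\Bigl(\cos\frac{t}{2}-\sin\frac{t}{2}\Bigr)\leq\cos\frac{\tau}{2}\cos t .
\]
Otherwise put $z=\tan(t/2)$, $q=\sin\tau$ and $w=\cos\tau$, all of which lie in $[0,1]$. The difference of the two sides of Eq.(\ref{super}) is a non-negative multiple of
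\[
  \Delta=(1-z)^2q+2zq(1-q)+zw(2w-1+z^2).
\]
If $w\geq1/2$ every term is non-negative. If $w<1/2$ then $q\geq z/2$, and $1-z^2\leq2(1-z)$ gives $\Delta\geq(z/2)(1-z-2w)^2\geq0$.

Strict increase now follows from Eq.(\ref{dp}), since $c>h\geq f$ on $(0,\pi)$, and $t_1=\pi/2$ gives $f(\pi)=1$. If we set $c=0$ for negative arguments we can drop the constraint on $\sum_jt_j$. Then $f$ is a supremum of functions of slope at most one, and is continuous.

For small $T$, up to a factor $1+O(T^2)$, $f$ is the supremum of $\sum_jt_j^2r_j^2$, where $r_j=T-t_1-\cdots-t_j$. Setting $v=r_j/r_{j-1}$ shows that each term is at most $\kappa(r_{j-1}^4-r_j^4)$. The sum is thus at most $\kappa T^4$, and geometric sequences $r_j$ approach this value.
\end{proof}

Combining theorem~\ref{large} with this lemma, we have for every fixed fidelity
\begin{equation}
  s(\infty,F)\equiv\lim_{N\to\infty}s(N,F)=\frac{f^{-1}(F)}{\sin^{-1}\sqrt{F}}\geq2 , \label{sinf}
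\end{equation}
and $s(\infty,F)\sim(\kappa F)^{-1/4}$ as $F\to0$. The single measurement of Eq.(\ref{weak}) has limiting fidelity $\sin^4(T/2)$. By Eq.(\ref{dp}), with $t=\tau=T/2$, repeated measurements beat this for every $0<T<\pi$.

\section{The largest speed-up for any task}

Whatever the task, the net effect of a protocol on the system is a quantum channel $\Phi$. Let $T_\cf(\Phi)$ and $T_\mf(\Phi)$ be the infima of the times in which the two kinds of feedback implement $\Phi$. Let $S(N)$ be the supremum of their ratio over all channels other than the identity.

\begin{theo}\label{all}
For every $N\geq2$,
\begin{equation}
  \max\Bigl(\sqrt{N-1},\,\frac{\sqrt{5}}{2}\Bigr)\leq S(N)\leq\frac{3\pi}{2}\sqrt{N}.
\end{equation}
The upper bound needs only one bare measurement and one conditional unitary.
\end{theo}

It is well known that any channel can be realized by measurement and feedback through the polar decomposition~\cite{Lloyd01}. To do so quickly we choose Kraus operators that are all close to a multiple of the identity. This is a discrete form of the diffusive unravellings used in continuous feedback~\cite{Wiseman10}.

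\begin{proof}
Suppose that $\Phi$ can be implemented coherently in time $T$, and put $\delta=\sqrt{N}\,T$. Any bare measurement has $M\geq0$, and so takes at most $\pi/2$, while any unitary takes at most $\pi$. Hence $T_\mf(\Phi)\leq3\pi/2$, which is enough if $\delta\geq1$.

Let $\delta<1$. By Eq.(\ref{X}), $\Phi(\rho)=M\rho M^\dagger+\sum_mX_m\rho X_m^\dagger$. Write the second term using Kraus operators $L_1,\ldots,L_d$ that are orthogonal in the trace inner product, and choose their phases so that $\mathrm{Re}\,\Tr[(M-I)^\dagger L_j]=0$. For each $\xi\in\{-1,1\}^d$ define
\[
  B_\xi=M+\sum_j\xi_jL_j .
\]
Then $\Phi(\rho)=2^{-d}\sum_\xi B_\xi\rho B_\xi^\dagger$. Since $\sum_j\|L_j\|_2^2=N-\|M\|_2^2$, every $\xi$ satisfies
\[
  \|B_\xi-I\|_2^2=2N-2\,\mathrm{Re}\,\Tr M\leq\delta^2 .
\]
We take the polar decomposition $B_\xi=U_\xi P_\xi$, make the bare measurement with operators $2^{-d/2}P_\xi$, and apply $U_\xi$ on result $\xi$.

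Because $\Tr P_\xi\geq\mathrm{Re}\,\Tr B_\xi$, we have $\|P_\xi-I\|_2\leq\delta$. With equal amplitudes the operator $M'=2^{-d}\sum_\xi P_\xi$ therefore obeys $2I-2M'=2^{-d}\sum_\xi(P_\xi-I)^2\leq\delta^2$. By lemma~\ref{speed} the measurement takes at most $2\sin^{-1}(\delta/2)\leq\pi\delta/3$. Next, $\|P_\xi-U_\xi^\dagger\|_2=\|B_\xi-I\|_2\leq\delta$. Taking the expectation in an eigenvector of $U_\xi$ with eigenvalue $e^{i\theta}$ gives $|p-e^{-i\theta}|\leq\delta$ for some $p\geq0$. Thus $|\theta|\leq\sin^{-1}\delta\leq\pi\delta/2$, and the whole protocol takes at most $5\pi\delta/6$. This proves the upper bound.

The bound $S(N)\geq\sqrt{N-1}$ follows by applying theorem~\ref{main} to the channel produced by a short swap. It remains to treat $N=2$, for which we take the partial reset $\Phi(\rho)=(1-p)\rho+p\Tr[\rho]\,|0\rangle\langle0|$. Its Kraus operators are $\sqrt{1-p}\,I$ and $\sqrt{p}\,|0\rangle\langle j|$, so lemma~\ref{speed} gives $T_\cf(\Phi)\leq\sin^{-1}\sqrt{p}$. For an MF implementation of duration $T\leq\pi$, let $d_{ab}$ be the vector with components $\langle a|(K_r-\phi_rI)|b\rangle$. The channel fixes
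\begin{eqnarray*}
  \|d_{01}\|^2=\langle0|\Phi(|1\rangle\langle1|)|0\rangle=p, \\
  \|d_{00}-d_{11}\|^2=1+(1-p)-2(1-p)=p .
\end{eqnarray*}
One of $\|d_{00}\|^2$ and $\|d_{11}\|^2$ is therefore at least $p/4$. But Eq.(\ref{col}) gives $\|d_{01}\|^2+\|d_{11}\|^2\leq T^2$, and lemma~\ref{rowlemma}, with $Y=I$, gives $\|d_{00}\|^2+\|d_{01}\|^2\leq(T+T^2/\sqrt{2})^2$. In either case $T+T^2/\sqrt{2}\geq\sqrt{5p}/2$. Letting $p\to0$ yields $S(2)\geq\sqrt{5}/2$.
\end{proof}

\section{Discussion}

We have compared coherent feedback with all adaptive sequences of unital measurements, under a common bound on the interaction. For perfect preparation of a pure state, Eq.(\ref{cf}) and theorem~\ref{unit} give the speed-up
\begin{equation}
  s(N,1)=\frac{4}{\pi}\cos^{-1}\left(\frac{1}{\sqrt{N}}\right),
\end{equation}
which replaces the factor given in~\cite{JWW}. It equals one for a qubit and tends to two for large $N$. Perfect preparation understates the advantage, however. For large systems Eq.(\ref{sinf}) shows that two is the smallest speed-up at any fidelity, and for each $N$ the largest is $\sqrt{N-1}$. Even for a qubit, theorem~\ref{all} supplies a task at which coherent feedback is strictly faster.

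The regime of small $F$ has a simple meaning. Both the swap and the protocol of Eq.(\ref{weak}) multiply the probability of error by $1-F$, for any initial state. Small $F$ thus describes a controller that removes a little of the error in each short cycle. In a cycle of length $T\ll1/\sqrt{N}$ the swap removes a fraction $T^2$, while no MF protocol can guarantee more than $T^2/(N-1)$, to leading order. The swap drains all $N-1$ error states at once, each into its own state of the auxiliary. A classically chosen rotation can feed the target from only one direction, and the controller must spend time learning which direction to use.

Two questions remain. One is the exact value of $S(N)$, which theorem~\ref{all} fixes only up to a constant factor. The other is the steady-state performance when noise acts during the protocol, which we have not treated here.

\section*{References}
\begin{thebibliography}{99}

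\bibitem{Wiseman10} Wiseman H M and Milburn G J 2010 \textit{Quantum Measurement and Control} (Cambridge: Cambridge University Press)

\bibitem{Nurdin09} Nurdin H I, James M R and Petersen I R 2009 \textit{Automatica} \textbf{45} 1837

\bibitem{Hamerly13} Hamerly R and Mabuchi H 2013 \textit{Phys. Rev. A} \textbf{87} 013815

\bibitem{Jacobs15} Jacobs K, Nurdin H I, Strauch F W and James M 2015 \textit{Phys. Rev. A} \textbf{91} 043812

\bibitem{Yamamoto14} Yamamoto N 2014 \textit{Phys. Rev. X} \textbf{4} 041029

\bibitem{Balouchi17} Balouchi A and Jacobs K 2016 Coherent vs.\ measurement-based feedback for controlling a single qubit, arXiv:1606.06507

\bibitem{Harwood22} Harwood A, Brunelli M and Serafini A 2022 Unified collision model of coherent and measurement-based quantum feedback, arXiv:2204.00479

\bibitem{JWW} Jacobs K, Wang X and Wiseman H M 2014 \textit{New J. Phys.} \textbf{16} 073036 (arXiv:1211.1724)

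\bibitem{Anandan90} Anandan J and Aharonov Y 1990 \textit{Phys. Rev. Lett.} \textbf{65} 1697

\bibitem{Fung14} Fung C-H F and Chau H F 2014 Time-energy costs of quantum measurements, arXiv:1402.5025

\bibitem{Fung15} Fung C-H F, Chau H F, Li C-K and Sze N-S 2014 Solution to time-energy costs of quantum channels, arXiv:1404.4134

\bibitem{Lloyd01} Lloyd S and Viola L 2001 \textit{Phys. Rev. A} \textbf{65} 010101

\end{thebibliography}

\end{document}
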